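\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\sem{\setminus}
\def\subs{\subseteq}
\def\empt{\emptyset}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\eps{\epsilon}
\def\la{\lambda}
\def\CC{{\cal C}}
\def\TT{{\cal T}}
\def\opt{{\sf opt}}

\title{The optimal single-phase primal-dual ratio for the\\ $2$-Edge-Connected Spanning Subgraph problem is $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc $k$-ECSS} problem asks for a min-cost $k$-edge-connected spanning subgraph of a given graph.
Ratio $2$ is achievable by matroid intersection or by iterative rounding,
but for three decades the primal-dual method gave only ratio $3$, even for $k=2$.
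Danciu and Ibrahimpur [arXiv:2611.32924] recently obtained ratio $\sqrt{3}+1 \approx 2.732$
by a single-phase algorithm that raises dual variables at non-uniform rates.
We determine how far this method can go.
We give a single-phase primal-dual algorithm for {\sc $2$-ECSS} with ratio $5/2$ w.r.t.\ the standard LP.
We then prove that no deterministic single-phase algorithm has a smaller ratio,
whatever LP, rates and deletion rule it uses,
provided that its rates depend on the costs only through the history of the run.
For general $k$ we show that the best ratio of such algorithms is $\Theta(k)$.
Hence they cannot give a constant ratio for survivable network design.
\end{abstract}

\section{Introduction} \label{s:intro}

Graphs in this paper may have parallel edges.
Given an edge set or a graph $J$ on $V$ and a set $S \subs V$,
we write $\de_J(S)$ for the set of edges of $J$ between $S$ and $V \sem S$, and $d_J(S)=|\de_J(S)|$.
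We study the following problem, mainly for $k=2$.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\sc $k$-Edge-Connected Spanning Subgraph ($k$-ECSS)} \\
{\em Input:} A $k$-edge-connected graph $G=(V,E)$ with edge costs $\{c_e \ge 0:e \in E\}$. \\
{\em Output:} A min-cost edge set $F \subs E$ such that $d_F(S) \ge k$ for all $\empt \ne S \subsetneq V$.
\end{minipage}}
\end{center}

This is a special case of {\sc Survivable Network Design}, where every pair of nodes has its own connectivity requirement.
An edge set that meets the requirements is {\bf feasible}.
An {\bf augmentation} of $J \subs E$ is a set $I \subs E \sem J$ such that $J \cup I$ is feasible;
``minimal'' always means inclusion-minimal.

Khuller and Vishkin \cite{KV} obtained ratio $2$ for {\sc $k$-ECSS} via weighted matroid intersection,
and Jain \cite{J} obtained ratio $2$ for {\sc Survivable Network Design} via iterative LP rounding.
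The primal-dual method gives simpler algorithms, but with weaker guarantees.
The algorithms of \cite{KR,WGMV,GGPSTW} raise the connectivity one unit at a time,
and achieve ratio $3$ for $k=2$ and $2(1+1/2+\cdots+1/k)$ for requirements up to $k$.
Matching Jain's ratio by a primal-dual algorithm is one of the open problems listed by Williamson and Shmoys \cite[Chapter~17]{WS}.

In its basic form the method has a {\em single phase}:
dual variables are raised until the tight edges are feasible, and then redundant edges are deleted.
Beyer, Chimani and Spoerhase \cite{BCS} gave such an algorithm for {\sc $2$-ECSS}, with a tight ratio $3$.
It contracts the $2$-edge-connected components of the partial solution,
and raises the variables of the leaves and the isolated nodes of the resulting forest.
Danciu and Ibrahimpur \cite{DI} broke the barrier of $3$ by also raising, at a lower rate, the variables of the trees of this forest.
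Their ratio is $\sqrt{3}+1 \approx 2.732$.
This left open what the best choice of rates can achieve, and in particular whether it can achieve ratio $2$.
The following two theorems answer this question.

\begin{theorem} \label{t:main}
{\sc $2$-ECSS} admits a polynomial time single-phase primal-dual algorithm with approximation ratio $5/2$ w.r.t.\ the standard cut LP.
\end{theorem}

For a lower bound we need a formal model.
We state it in local-ratio terms (cf.\ \cite{BR}), so that it does not depend on the choice of an LP.

\begin{definition} \label{d:single}
A {\bf single-phase algorithm} maintains residual costs, initially equal to $c$, and the set $J$ of edges of residual cost zero.
While $J$ is not feasible, it performs the following iteration.
It chooses weights $w:E \sem J \to \mathbb{R}_{\ge 0}$ such that $w(I)>0$ for every augmentation $I$ of $J$.
Then it subtracts $\eps \cdot w$ from the residual costs, for the largest $\eps$ that keeps them non-negative.
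The weights are an arbitrary deterministic function of the graph, the requirements, and the sets $J$ and step sizes $\eps$ seen so far.
At the end the algorithm returns a feasible subset of $J$, chosen by an arbitrary rule.
\end{definition}

Raising the dual variables of valid covering inequalities that $J$ violates is an iteration of this form.
This holds for any rates, and for cut, partition, knapsack-cover, or any other such inequalities.
Thus the model includes the algorithms of \cite{GW,BCS,DI} and the algorithm of Theorem~\ref{t:main}.
Some limit on access to the costs is necessary, since rates chosen with full knowledge of the input can produce an optimal solution,
as observed by Borodin, Cashman and Magen \cite{BCM}.

\begin{theorem} \label{t:lower}
No single-phase algorithm for {\sc $2$-ECSS} has approximation ratio less than $5/2$.
If the two edge-disjoint paths are required only between the nodes of a given set of terminals,
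then none has ratio less than $3$.
\end{theorem}

For general $k$ we determine the best ratio up to a constant factor.

\begin{theorem} \label{t:k}
For every $k \ge 2$, no single-phase algorithm for {\sc $k$-ECSS} has approximation ratio less than $2\lfloor k/2 \rfloor$,
and there is a polynomial time single-phase algorithm with ratio $16k$.
\end{theorem}

The lower bounds are unconditional and place no limit on the running time.
They show that the problem in \cite{WS} has no solution within Definition~\ref{d:single},
and that even the $O(\log k)$ ratio of \cite{GGPSTW} cannot be attained there.
They do not apply to algorithms that use several phases, decrease dual variables, or choose rates at random.
Also, Theorem~\ref{t:main} improves the best ratio of the primal-dual method, and not the ratio $2$ of \cite{KV,J}.

Our algorithm raises the same sets as the algorithm of \cite{DI}.
The difference is that there all trees are treated alike, while our rates depend on the number of leaves of a tree.
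Every leaf is surrounded by sets of total rate $6$, split between the leaf and its tree.
The split is $3+3$ in a path, $4+2$ in a tree with three leaves, and $6+0$ in a tree with more leaves.
The total rate around a leaf is the same in all trees, so an edge is never charged more because of the tree it happens to enter.
Rates that depend on the structure of the violated sets were also used by Nutov and Koren \cite{NK} for covering small cuts.

For the analysis we use a variant of the decomposition of a minimal augmentation into {\em clusters} and {\em regions} from \cite{DI}.
We cut the trees into {\em pieces} along the region boundaries, and give every piece tokens according to its degree.
A piece that is alone in its region can always pay for its edges.
A region with several pieces may have a deficit, but the number of additional pieces is bounded by the number of trees.
This reduces the proof to one inequality per region.
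Altogether, the new ingredients are:
\begin{enumerate}[(i)]
\item A rate system determined by the number of leaves of each tree.
\item A token argument that analyzes these rates region by region.
\item Instances on which every choice of weights is defeated by some minimal augmentation.
\end{enumerate}

Sect.~\ref{s:prd} recalls the primal-dual algorithm with arbitrary rates, and Sect.~\ref{s:rs} defines our rates.
Sect.~\ref{s:properties} describes the structure of minimal augmentations.
Sect.~\ref{s:ratio} proves Theorem~\ref{t:main}, using a lemma whose proof is in Sect.~\ref{s:lemma}.
Theorems \ref{t:lower} and \ref{t:k} are proved in Sects.~\ref{s:lower} and \ref{s:k}.

\section{Multi-rate primal-dual algorithm} \label{s:prd}

The standard LP-relaxation {\bf (P)} of {\sc $k$-ECSS} and its dual {\bf (D)} are as follows,
where $S$ ranges over the non-empty proper subsets of $V$:
\[
\begin{array}{lllllll}
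\mbox{\bf (P)} & \min & \displaystyle \sum_{e \in E} c_e x_e & \qquad &
\mbox{\bf (D)} & \max & \displaystyle k\sum_S y_S-\sum_{e \in E} z_e \\
& \mbox{s.t.} & \displaystyle \sum_{e \in \de_E(S)} x_e \ge k \quad \forall S & &
& \mbox{s.t.} & \displaystyle \sum_{S:e \in \de_E(S)} y_S-z_e \le c_e \quad \forall e \in E \\
& & 0 \le x \le 1 & & & & y,z \ge 0
\end{array}
\]
An edge is {\bf tight} if its dual constraint holds with equality.
A set $S$ is {\bf violated} by $J$ if $d_J(S)<k$.

The algorithm starts with $y,z=0$, and with $J$ being the set of zero-cost edges.
While $J$ is not feasible, it gives each violated set $S$ a rate $r_S \ge 0$, not all zero. The {\bf weight} of an edge is
\[
w(e)=\sum_{S:e \in \de_E(S)} r_S \ .
\]
Every $y_S$ is raised by $\eps \cdot r_S$, and $z_e$ is raised by $\eps \cdot w(e)$ for every $e \in J$,
where $\eps$ is the largest value that keeps the dual solution feasible.
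The new tight edges are appended to $J$.
Once $J$ is feasible, its edges are scanned from the last to the first, and an edge is discarded if the remaining set is feasible.

The next lemma is the usual analysis of reverse delete \cite{GW,WGMV}, in the form used for non-uniform rates in \cite{NK,DI}.

\begin{lemma} \label{l:pd}
The algorithm achieves ratio $\rho$ w.r.t.\ {\bf (P)} if, at every iteration, every minimal augmentation $I$ of $J$ satisfies
\begin{equation} \label{e:pd}
w(I) \le \rho \sum_S r_S \bigl(k-d_J(S)\bigr) \ .
\end{equation}
\end{lemma}
\begin{proof}
Let $F$ be the returned set.
The cost of $e \in F$ is the sum of $\eps \cdot w(e)$ over the iterations that start with $e \notin J$.
Hence $c(F)$ is the sum of $\eps \cdot w(F \sem J)$ over all iterations.

Fix an iteration and let $I=F \sem J$.
When an edge $e \in I$ was scanned, the current set contained $J \cup I$, and $e$ could not be discarded.
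So $I$ is a minimal augmentation of $J$.
In this iteration the dual objective grows by $\eps \sum_S r_S(k-d_J(S))$.
Summing (\ref{e:pd}) over the iterations, $c(F)$ is at most $\rho$ times the value of a feasible dual solution.
\end{proof}

\section{The rate system} \label{s:rs}

From here until the end of Sect.~\ref{s:lower} let $k=2$.
Let $J$ be an infeasible edge set.
Contracting every $2$-edge-connected component of $(V,J)$ gives a forest $H$ with at least two nodes.
We identify a set of nodes of $H$ with the corresponding subset of $V$.
Let $\CC$ be the family of trees (connected components) of $H$.
A {\bf leaf} is a node of degree $1$ in $H$, and a {\bf tip} is a leaf or an isolated node.
Let $\ell_C$ be the number of leaves of $C \in \CC$, so $\ell_C=0$ if $C$ is an isolated node.

Define $\al_C$ and $\be_C$ by the table below. Its last two rows will be used in the analysis.
\[
\begin{array}{l|cccc}
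 & \ \ell_C=0 \ & \ \ell_C=2 \ & \ \ell_C=3 \ & \ell_C \ge 4 \\ \hline
\al_C & 0 & 3 & 4 & 6 \\
\be_C & 6 & 3 & 2 & 0 \\ \hline
g_C=\al_C \ell_C+2\be_C & 12 & 12 & 16 & 6\ell_C \\
t_C=2\al_C(\ell_C-1) & 0 & 6 & 16 & 12\ell_C-12
\end{array}
\]

\noindent
{\bf The rate system:}
For every $C \in \CC$, each leaf of $C$ has rate $\al_C$.
If $H$ is disconnected, then $C$ itself has rate $\be_C$.
All other sets have rate $0$.

\medskip

There are at most $|E|$ iterations, so the algorithm runs in polynomial time.
An edge is {\bf external} if its ends are in distinct trees, and {\bf internal} otherwise.
The weight of an edge $e$ between distinct nodes of $H$ is the sum of the weights of its two ends, where the end at $u \in C$ has weight
\begin{equation} \label{e:end}
\al_C \cdot [u \mbox{ is a leaf}]+\be_C \cdot [e \mbox{ is external}] \ .
\end{equation}
Note that $\al_C+\be_C=6$, and that $\be_C \le 3$ unless $C$ is an isolated node.
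Thus every end has weight at most $6$, and an end that is not at a tip has weight at most $3$.

\section{Some properties of minimal augmentations} \label{s:properties}

Two node sets $A,B$ {\bf cross} if $A \cap B$, $A \sem B$, $B \sem A$ and the complement of $A \cup B$ are all non-empty.
We use the standard {\bf tree representation} of a family of pairwise non-crossing sets, no two of them complementary \cite[Sect.~13.4]{S}.
It consists of a tree $\TT$ whose arcs correspond to the sets,
and a partition of the nodes into possibly empty {\bf regions}, one for each node of $\TT$.
Deleting the arc of a set $S$ splits the regions into those that form $S$ and those that form its complement.
Hence an edge leaves exactly the sets whose arcs lie on the path of $\TT$ between the regions of its ends.

Fix a minimal augmentation $I$ of $J$, and regard it as an edge set on the nodes of $H$.
Contracting a $2$-edge-connected subgraph does not affect whether a graph is $2$-edge-connected.
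Thus $H \cup I$ is $2$-edge-connected, and every edge of $I$ belongs to a {\bf $2$-cut},
that is, to a set $\de(S)=\de_{H \cup I}(S)$ of size two.

\begin{lemma} \label{l:cross}
If $\de(A),\de(B)$ are disjoint $2$-cuts and $A,B$ cross, then any two edges of $\de(A) \cup \de(B)$ form a $2$-cut.
\end{lemma}
\begin{proof}
Contract each of the four sets determined by $A,B$ and drop the loops.
The result is a $2$-edge-connected graph with four nodes and four edges, so it is a cycle.
\end{proof}

\begin{definition}
A {\bf twin cut} is a $2$-cut contained in $I$.
An edge of $I$ is {\bf outer} if it belongs to a twin cut, and {\bf inner} otherwise.
Two nodes of $H$ are in the same {\bf cluster} if no twin cut separates them.
\end{definition}

The clusters partition the nodes. Every tree of $H$ and every inner edge lies inside a cluster.

\begin{lemma} \label{l:outer}
If there are $q$ clusters, then there are at most $2(q-1)$ outer edges.
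\end{lemma}
\begin{proof}
Contract the clusters and drop the loops. Exactly the outer edges remain.
The obtained graph is $2$-edge-connected, and each of its edges is in a $2$-cut, since the twin cuts survive the contraction.
So no edge can be removed, and in an ear decomposition that starts from a single node every ear adds a node.
An ear that adds $i \ge 1$ nodes has $i+1 \le 2i$ edges.
\end{proof}

For every inner edge $e$ fix a set $S_e$ such that $\de(S_e)=\{e,f_e\}$ is a $2$-cut. Then $f_e \in H$.

\begin{lemma} \label{l:inner}
If $e,e'$ are distinct inner edges, then $f_e \ne f_{e'}$ and $S_e,S_{e'}$ do not cross.
Moreover, every inner edge $e$ lies in the same cluster as $f_e$.
\end{lemma}
\begin{proof}
If $f_e=f_{e'}$, then the cut of the symmetric difference of $S_e$ and $S_{e'}$ is the twin cut $\{e,e'\}$, a contradiction.
Thus $\de(S_e)$ and $\de(S_{e'})$ are disjoint.
If $S_e,S_{e'}$ cross, then $\{e,e'\}$ is again a twin cut, by Lemma~\ref{l:cross}.

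Let $\de(A)$ be a twin cut. It contains neither $e$ nor $f_e$.
If these two edges lie on different sides of $\de(A)$, then their four ends show that $A$ and $S_e$ cross.
By Lemma~\ref{l:cross}, $e$ then forms a twin cut with an edge of $\de(A)$, a contradiction.
\end{proof}

Now fix a cluster $K$. Let $I_K$ be the set of its inner edges and $\CC_K$ the family of its trees.
Take the tree representation of $\{S_e:e \in I_K\}$, and restrict its regions to $K$.
By Lemma~\ref{l:inner}, each of $e,f_e$ leaves $S_e$ and no other set of this family.
Hence
\begin{equation} \label{e:arc}
\mbox{both $e$ and $f_e$ join the two regions at the ends of the arc of $S_e$.}
\end{equation}
In particular, all $|I_K|+1$ regions are non-empty (if $I_K=\empt$ then $K$ is the only region).

\begin{definition}
The {\bf pieces} of $K$ are the connected components obtained from the trees in $\CC_K$ by deleting the edges $\{f_e:e \in I_K\}$.
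For a piece $P$, let $d_P$ be the number of deleted edges incident to $P$, and let $\la_P$ be the number of leaves of $H$ in $P$.
\end{definition}

No edge of a piece leaves a set $S_e$ with $e \in I_K$, so every piece lies in one region.
Let $n_R$ be the number of pieces in a region $R$.
We say that $R$ is {\bf pure} if $n_R=1$ and {\bf mixed} otherwise.

\begin{lemma} \label{l:pieces}
\begin{enumerate}[(i)]
\item $\sum_R (n_R-1)=|\CC_K|-1$.
\item The pieces of a tree $C$ satisfy $\sum_{P \subs C}(2\la_P+d_P-2)=2(\ell_C-1)$.
\item If $C$ is not an isolated node, then $2 \le \la_P+d_P \le \ell_C$ for every piece $P$ of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $|\CC_K|+|I_K|$ pieces and $|I_K|+1$ regions, which gives (i).
If $m$ edges of $C$ are deleted, then $C$ has $m+1$ pieces and $\sum_P d_P=2m$, which gives (ii).
For (iii), $P$ together with its $d_P$ deleted edges is a subtree of $C$ with exactly $\la_P+d_P$ nodes of degree one.
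This subtree has an edge, so it has at least $2$ and at most $\ell_C$ such nodes.
\end{proof}

\section{Approximation ratio proof} \label{s:ratio}

We prove the following bound.

\begin{lemma} \label{l:ratio}
Every minimal augmentation $I$ of $J$ satisfies
$\displaystyle w(I) \le 24(|\CC|-1)+\sum_{C \in \CC} t_C$.
\end{lemma}

Let us first see that this implies Theorem~\ref{t:main}.
A leaf has $d_J(S)=1$ and a tree has $d_J(S)=0$.
So if $H$ is disconnected, then the sum on the r.h.s.\ of (\ref{e:pd}) is $\sum_C g_C$.
The table shows that $24+t_C \le \frac{5}{2} g_C$ for every tree $C$, as the four inequalities are
\[
24 \le 30, \qquad 30 \le 30, \qquad 40 \le 40, \qquad 12\ell_C+12 \le 15\ell_C \quad (\ell_C \ge 4) \ .
\]
If $H$ is a single tree $C$, then this sum is $\al_C\ell_C$, while $w(I) \le t_C \le 2\al_C\ell_C$.
In both cases (\ref{e:pd}) holds with $\rho=5/2$.

We now prove Lemma~\ref{l:ratio}. Consider a cluster $K$.

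\medskip
\noindent
{\bf Token assignment.}
{\em A piece $P$ of a tree $C$ gets $t_P=\al_C(2\la_P+d_P-2)$ tokens.}

\medskip

By Lemma~\ref{l:pieces}, $t_P \ge 0$, and the pieces of $C$ get $t_C$ tokens in total.

Let $e \in I_K$. The edge $f_e$ joins two pieces $P,P'$ of some tree $C$. Let $R \supseteq P$ and $R' \supseteq P'$ be their regions.
By (\ref{e:arc}), $e$ has an end $u \in R$ and an end $u' \in R'$.
If $R$ is pure then $u \in P$, but otherwise $u$ may lie in another piece.

\medskip
\noindent
{\bf Paying for $e$.} The pieces $P,P'$ share the amount $w(e)$ as follows.
\begin{enumerate}[(i)]
\item If $R,R'$ are both pure or both mixed, then $P$ pays the weight of the end $u$, and $P'$ pays the weight of the end $u'$.
\item If $R$ is mixed and $R'$ is pure, then $P'$ pays $\al_C \cdot [u' \mbox{ is a leaf}]$ and $P$ pays the rest.
By (\ref{e:end}), the rest is the weight of the end $u$, plus $\be_C$ if $e$ is external.
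\end{enumerate}

Every piece $P$ makes $d_P$ payments. Its {\bf deficit} $\Delta_P$ is the sum of these payments minus $t_P$.

\begin{lemma} \label{l:pure}
If the region of $P$ is pure, then $\Delta_P \le 0$.
\end{lemma}
\begin{proof}
An edge of $I_K$ between two pure regions is internal.
So under both rules, each payment of $P$ is at most $\al_C$, and it is zero if $\la_P=0$.
If $\la_P \ge 1$ then $t_P \ge \al_C d_P$.
\end{proof}

The following lemma is proved in the next section.

\begin{lemma} \label{l:mixed}
If $R$ is a mixed region, then $\displaystyle \sum_{P \subs R} \Delta_P \le 24(n_R-1)$.
\end{lemma}

Summing over the regions of $K$ and using Lemma~\ref{l:pieces}(i), we get
\[
w(I_K) \le 24(|\CC_K|-1)+\sum_{C \in \CC_K} t_C \ .
\]
Thus if there are $q$ clusters, the inner edges have total weight at most $24(|\CC|-q)+\sum_{C \in \CC} t_C$.
Every edge has weight at most $12$, so by Lemma~\ref{l:outer} the outer edges have total weight at most $24(q-1)$.
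Adding these two bounds gives Lemma~\ref{l:ratio}.

\section{Proof of Lemma~\ref{l:mixed}} \label{s:lemma}

Let $R$ be a mixed region. We first bound a single payment.

\begin{lemma} \label{l:pay}
Let $P \subs R$ be a piece of a tree $C$. Each payment of $P$ is at most:
\begin{enumerate}[(a)]
\item $6+\be_C$ in any case;
\item $6$, if no other piece in $R$ contains a tip;
\item $3+\be_C$, if $R$ contains no tip.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the payment for $e$, with $u$ and $R'$ as above.
It is at most the weight of the end $u$ plus $\be_C$. This gives (a) and (c).

We prove (b). The tree $C$ contains the edge $f_e$, so $\be_C \le 3$.
If $u$ is not a tip, then the payment is at most $3+\be_C \le 6$.
If $u$ is a tip, then $u \in P$.
In this case either $R'$ is mixed, or $R'$ is pure and $e$ is internal.
Either way, $P$ pays only the weight of the end $u$.
\end{proof}

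An isolated node has no tokens and makes no payments, so its deficit is zero.
Let $P \subs R$ be a piece of any other tree $C$, and let us omit the subscripts.
By Lemma~\ref{l:pieces}(iii) the following holds.
\begin{itemize}
\item If $P$ has no tip, then $2 \le d \le \ell$ and $t_P=\al(d-2)$.
\item If $P$ has a tip, then $d \le \ell-1$ and $t_P \ge \al d$.
\end{itemize}
Together with Lemma~\ref{l:pay} and $\al+\be=6$, this gives the following upper bounds on $\Delta_P$.
\[
\begin{array}{l|l|ccc}
\mbox{case} & \mbox{bound on } \Delta_P & \ell=2 & \ell=3 & \ell \ge 4 \\ \hline
P \mbox{ has no tip, by (a)} & 2\be d+2\al & 18 & 20 & 12 \\
R \mbox{ has no tip, by (c)} & (2\be-3)d+2\al & 12 & 11 & 6 \\
P \mbox{ has a tip, by (a)} & 2\be d & 6 & 8 & 0 \\
P \mbox{ is the only piece in } R \mbox{ with a tip, by (b)} & \be d & 3 & 4 & 0
\end{array}
\]
Let $n=n_R \ge 2$, and let $s$ be the number of pieces in $R$ that contain a tip.
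The total deficit in $R$ is at most
\[
12n \ \mbox{ if } s=0, \qquad 20(n-1)+4 \ \mbox{ if } s=1, \qquad 20(n-2)+2 \cdot 8 \ \mbox{ if } s \ge 2 \ .
\]
For $n \ge 2$ each of these is at most $24(n-1)$.
This completes the proof of Lemma~\ref{l:mixed}, and thus also of Theorem~\ref{t:main}.

\section{Optimality of the ratio} \label{s:lower}

In this section we prove Theorem~\ref{t:lower}.
As in the lower bounds of \cite{BCM} for stack algorithms, an adversary fixes the input while the algorithm runs.
The next lemma applies to any connectivity requirements.
For an infeasible set $J_0$ and weights $w \ge 0$ on $E \sem J_0$, let $\opt(w)$ be the minimum weight of an augmentation of $J_0$.

\begin{lemma} \label{l:adv}
Suppose that for every $w \ge 0$ there is a minimal augmentation $B$ of $J_0$ with $w(B) \ge \rho \cdot \opt(w)$.
Then no single-phase algorithm has ratio less than $\rho$.
\end{lemma}
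\begin{proof}
The edges in $J_0$ will have cost $0$, and all other edges will have positive costs.
This already determines the first weights $w_1$ of the algorithm, and $\opt(w_1)>0$.
Take $B$ as in the assumption for $w_1$, and fix $\eta>0$.

We build a run of the algorithm. For $i=1,2,\ldots$, as long as $J_{i-1} \ne J_0 \cup B$, do the following.
The set $J_{i-1} \subsetneq J_0 \cup B$ is infeasible, by the minimality of $B$.
Let $w_i$ be the weights that the algorithm chooses after the history built so far, extended by zero to $J_{i-1}$.
Set
\[
J_i=J_{i-1} \cup \{e \in B:w_i(e)>0\} \ .
\]
Since $B \sem J_{i-1}$ is an augmentation of $J_{i-1}$, we have $J_i \ne J_{i-1}$.
Let $\eps_1=1$, and for $i \ge 2$ choose $\eps_i>0$ with $\eps_i w_i(E) \le \eta$.
The process stops after at most $|E|$ steps.

Let $c_e=\sum_i \eps_i w_i(e)$ for $e \in B$, and $c_e=\eta+\sum_i \eps_i w_i(e)$ for $e \notin J_0 \cup B$.
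An edge of $B$ has positive weight in exactly one iteration, and its residual cost reaches zero exactly at the end of that iteration.
The residual cost of an edge outside $J_0 \cup B$ is always at least $\eta$.
By induction on $i$, the run of the algorithm on the costs $c$ is the run that we built.

Every feasible subset of $J_0 \cup B$ contains $B$, so the output costs at least $w_1(B) \ge \rho \cdot \opt(w_1)$.
The optimal cost is at most $\opt(w_1)+2\eta|E|$. Now let $\eta \to 0$.
\end{proof}

\noindent
{\bf The instance for {\sc $2$-ECSS}.}
Let $N \ge 4$ and $m=2N-1$.
The set $J_0$ consists of $N$ disjoint paths with $m$ nodes each, and $G$ is the complete graph on these $Nm$ nodes.
The nodes of a path $P$ are $P_1,\ldots,P_m$, in this order.

Fix $w \ge 0$. Let $w_{ij}$ be the average of $w(P_iQ_j)$ over ordered pairs of distinct paths $P,Q$.
Let $b$ and $b'$ be the averages of $w(P_1P_m)$ and of $w(P_3P_m)$ over all paths $P$. Let
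\[
a=w_{1m}, \qquad \gamma=\min_{j \ge 3} w_{1j}, \qquad \mu=\min_{i,j} w_{ij}, \qquad
\theta=\min\{a,\ b+\mu,\ b'+\gamma\} \ .
\]

\begin{lemma} \label{l:good}
$\opt(w) \le N\theta$.
\end{lemma}
\begin{proof}
An {\em $(i,j)$-ring} is obtained by ordering the paths cyclically, and joining node $i$ of each path to node $j$ of the next one.
For a random order its expected weight is $Nw_{ij}$.
Each of the following is an augmentation, as it gives a connected graph in which every edge lies on a cycle:
\begin{itemize}
\item a $(1,m)$-ring;
\item any ring, together with all the edges $P_1P_m$;
\item a $(1,j)$-ring with $j \ge 3$, together with all the edges $P_3P_m$.
\end{itemize}
These give the bounds $Na$, $N(b+\mu)$ and $N(b'+\gamma)$, respectively.
\end{proof}

\begin{lemma} \label{l:bad}
There is a minimal augmentation $B$ with $w(B) \ge \frac{5}{2}(N-2)\theta$.
\end{lemma}
\begin{proof}
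We describe two minimal augmentations. In both, the roles of the paths are assigned uniformly at random.

The first one, $B_1$, is a variant of an example in \cite{DI}.
Close every path $P$ into a cycle by the edge $P_1P_m$.
Choose two paths as hubs, and join node $1$ of every other path to node $m$ of each hub.
Contracting the cycles gives $K_{2,N-2}$, so $B_1$ is an augmentation.
It is minimal, since every edge $P_1P_m$ has an end of degree two, and exactly two edges leave every path that is not a hub.
The expected weight of $B_1$ is at least $(N-2)(2a+b)$.

For the second one, $B_2$, choose one path $P$, and assign the other $N-1$ paths to the even indices $j=2,4,\ldots,m-1$.
For the path $Q$ assigned to $j$ take the five edges
\[
Q_1P_j, \qquad Q_3Q_m, \qquad Q_3P_j, \qquad Q_2P_{j-1}, \qquad Q_2P_{j+1} \ .
\]
The graph $J_0 \cup B_2$ is connected, and its edges are covered by the cycles
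$Q_1Q_2Q_3P_j$, \ $Q_3Q_4 \cdots Q_m$ and $Q_1Q_2P_{j \pm 1}P_j$.
So $B_2$ is an augmentation.
It is minimal, since the five edges form $2$-cuts with the edges
\[
Q_1Q_2, \qquad Q_{m-1}Q_m, \qquad Q_2Q_3, \qquad P_{j-1}P_j, \qquad P_jP_{j+1} \ ,
\]
respectively. Counting only the paths with $j \ge 4$, the expected weight of $B_2$ is at least $(N-2)(\gamma+b'+3\mu)$.

Take $B_1$ with probability $3/4$ and $B_2$ with probability $1/4$. The expected weight is at least
\[
\frac{N-2}{4}\Bigl(6a+3(b+\mu)+(b'+\gamma)\Bigr) \ge \frac{10}{4}(N-2)\theta \ . \qedhere
\]
\end{proof}

Thus Lemma~\ref{l:adv} applies with $\rho=\frac{5}{2}(1-2/N)$.
Letting $N \to \infty$ proves the first part of Theorem~\ref{t:lower}.

\medskip
\noindent
{\bf The instance with terminals.}
There are $2N$ terminals and $3N$ other nodes.
The set $J_0=\{s_it_i:1 \le i \le N\}$ is a perfect matching on the terminals,
and $E \sem J_0$ joins every terminal to every non-terminal.
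A {\em link} is a path of two edges between two terminals through a non-terminal; distinct links will use distinct non-terminals.

The $N$ links between $t_i$ and $s_{i+1}$ (indices modulo $N$) form an augmentation with $2N$ edges.
On the other hand, take one link between $s_i$ and $t_i$ for every $i$, and two links between $s_i$ and $s_1$ for every $i \ge 2$.
This is a minimal augmentation with $6N-4$ edges.
The automorphisms of the instance act transitively on $E \sem J_0$.
Let $\bar{w}$ be the average weight of an edge in $E \sem J_0$.
Applying a random automorphism, we see that $\opt(w) \le 2N\bar{w}$, and that some minimal augmentation has weight at least $(6N-4)\bar{w}$.
So Lemma~\ref{l:adv} applies with $\rho=3-2/N$, which proves the second part of Theorem~\ref{t:lower}.

\section{Higher connectivity} \label{s:k}

In this section we prove Theorem~\ref{t:k}.

\medskip
\noindent
{\bf The lower bound.}
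Let $h=\lfloor k/2 \rfloor$, and let $m \ge 2h$ be even.
The nodes are $v_0,\ldots,v_{m+1}$ and $u_1,\ldots,u_m$; we also write $u_0=v_0$ and $u_{m+1}=v_{m+1}$.
The set $J_0$ has $k-h$ parallel edges $v_iv_{i+1}$ for $0 \le i \le m$, and $k-1$ parallel edges $u_iv_i$ for $1 \le i \le m$.
These bundles form a tree, and any two of them have at least $k$ edges together.
Hence an edge set is an augmentation of $J_0$ exactly when it has
\begin{itemize}
\item an edge at each of $u_1,\ldots,u_m$, and
\item at least $h$ edges leaving $\{u_j,v_j:j \le i\}$, for each $0 \le i \le m$.
\end{itemize}
Let $E \sem J_0=A \cup L$, where $A$ has $h$ parallel edges $u_iu_{i+1}$ for every $0 \le i \le m$, and
\[
L=\{u_iv_{m+1}:1 \le i \le m/2\} \cup \{u_iv_0:m/2<i \le m\} \ .
\]
Both $A$ and $L$ are augmentations.
The set $A$ is minimal because it meets the second condition with equality,
and $L$ is minimal because it has exactly one edge at each of $u_1,\ldots,u_m$.

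Fix $w \ge 0$. The set $A$ is a disjoint union of $2h$ matchings, each of which covers $u_1,\ldots,u_m$.
The lightest of them, together with the $h$ lightest edges from each half of $L$, is an augmentation. Therefore
\[
\opt(w) \le \frac{w(A)}{2h}+\frac{2h}{m} \cdot w(L) \le \left(\frac{1}{2h}+\frac{2h}{m}\right) \max\{w(A),w(L)\} \ .
\]
Applying Lemma~\ref{l:adv} and letting $m \to \infty$ gives the lower bound $2h$.

\medskip
\noindent
{\bf The upper bound.}
A {\bf core} is a minimal violated set.
The cores are pairwise disjoint and can be computed in polynomial time \cite{BCGI}.
We run the algorithm of Sect.~\ref{s:prd} with rate $1$ for every core, and rate $0$ for all other sets.
By Lemma~\ref{l:pd}, it remains to prove the following.

\begin{lemma} \label{l:k}
If an infeasible set $J$ has $p$ cores and $I$ is a minimal augmentation of $J$, then $\sum_C d_I(C) \le 16kp$, where $C$ ranges over the cores.
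\end{lemma}
\begin{proof}
A set $W$ {\em splits} a core $C$ if both $C \cap W$ and $C \sem W$ are non-empty.
We need two facts. They are versions of the sparse crossing property of \cite{B} and of Property $\gamma^*$ of \cite{SBC}.
\begin{enumerate}[(i)]
\item {\em A violated set $W$ splits at most one core.}
If $W$ splits $C$, then $d_J(C \cap W)$ and $d_J(C \sem W)$ are at least $k$, while $d_J(C)<k$.
So more than $k/2$ edges of $\de_J(W)$ have both ends in $C$.
\item {\em If two disjoint violated sets $W_1,W_2$ split $C$, then $d_J(C \cup W_1 \cup W_2)<k$.}
By submodularity, $d_J(C \cup W_1) \le d_J(C)+d_J(W_1)-d_J(C \cap W_1)<k$.
Now repeat this for $C \cup W_1$ and $W_2$, whose intersection is $C \cap W_2$.
\end{enumerate}

Every edge of $I$ leaves some set $S$ with $d_{J \cup I}(S)=k$. Choose one such set for each edge.
If two chosen sets $A,B$ cross, replace them by $A \cap B$ and $A \cup B$.
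By submodularity and $k$-edge-connectivity, the new sets again have cuts of size $k$ in $J \cup I$,
and these two cuts contain every edge of the two old cuts.
The sum of $|S| \cdot |V \sem S|$ over the chosen sets decreases, so we end with pairwise non-crossing sets.
Keep one set for each cut that contains an edge of $I$, and let $\TT$ be the tree representation.
Both sides of every arc of $\TT$ are violated by $J$, and every edge of $I$ joins distinct regions.

For a core $C$, let $\TT_C$ be the minimal subtree of $\TT$ that contains all regions that meet $C$.
By (i), these subtrees are pairwise arc-disjoint.
Every leaf region of $\TT$ contains a core. So $\TT$ has at most $p$ leaves, and $\sum_R \max\{\deg_\TT(R)-2,0\} \le p$.

Mark a node of $\TT$ if it has degree at least $3$ in $\TT$, or if it belongs to some $\TT_C$ and has degree at most $1$ there.
There are at most $p$ nodes of the first kind.
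A subtree $\TT_C$ has at most $2+\sum_R \max\{\deg_{\TT_C}(R)-2,0\}$ nodes of degree at most $1$,
so by arc-disjointness there are at most $3p$ nodes of the second kind.
All leaves of $\TT$ are marked, hence every unmarked node has degree $2$.

A {\em block} is a marked region, or the union of the regions of a maximal path of unmarked nodes.
As there are at most $4p$ marked nodes, at most $8p$ arcs join distinct blocks.
The cut of each arc has at most $k$ edges of $I$, so $\sum_X d_I(X) \le 16kp$, where $X$ ranges over the blocks.
It is therefore enough to show that if $uv \in I$, $u \in C$ and $v \notin C$ for a core $C$, then $uv$ leaves the block $X$ of $u$.

This is clear if $X$ is a marked region.
Otherwise $X$ comes from a path of unmarked nodes that meets $\TT_C$.
Then this path and the two arcs that leave it all lie in $\TT_C$.
The same would hold for any other core that meets $X$, so by arc-disjointness there is no such core.
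The two arcs partition $V \sem X$ into violated sets $W_1,W_2$, and both of them split $C$.
By (ii), $d_J(X \sem C)<k$.
Since $X \sem C$ contains no core, it must be empty. Thus $v \notin X$, as required.
\end{proof}

\section{Concluding remarks}

The best ratio of a single-phase algorithm is exactly $5/2$ for {\sc $2$-ECSS}, and $\Theta(k)$ for {\sc $k$-ECSS}.
For $k=2$ it is attained with the standard cut LP, so stronger relaxations do not help within this model.
We do not know the exact value for $k \ge 3$, nor whether randomized rates can beat $5/2$.
It also remains open whether a primal-dual algorithm that uses several phases, or that may decrease dual variables,
achieves a constant ratio for {\sc Survivable Network Design}.

\end{document}
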